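\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dkonv}{\stackrel{\mathcal{D}}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the adaptivity of the NPMLE\\ in Gaussian/Poisson mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Volgushev showed that, in Gaussian and Poisson mixtures over a bounded parameter set, all near-maximizers of the likelihood converge at the parametric rate in chi-square divergence exactly when the true mixing distribution is finitely discrete. We give a short, self-contained proof of this theorem in its full generality. Cauchy's integral formula and one polynomial division show that every normalized score is an average, with bounded weights, of a fixed family of functions. The parametric rate then follows from Markov's inequality. The proof uses no orthogonal expansions, moment recursions, entropy bounds or Donsker theorems. It also gives a finite-sample inequality and recovers the limit law of the likelihood ratio statistic.
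\end{abstract}

\section{Introduction}

The nonparametric maximum likelihood estimator (NPMLE) of \citet{kiefer1956} fits a mixture model without a tuning parameter, and a growing literature shows that it adapts to simple structure in the data. This paper concerns one such result, due to \citet{zv2026}. Our aim is to give it an elementary proof.

Let $\{p_\theta:\theta\in\Theta\}$, with $\Theta\subseteq\bR^d$, be densities with respect to a measure $\mu$, and let $\cG$ be the set of probability measures on $\Theta$. Each $g\in\cG$ gives a mixture density
\[
f_g(x)=\int p_\theta(x)\,\dif g(\theta).
\]
The data $X_1,\dots,X_n$ are independent with density $f_0=f_{g_0}$, where $g_0\in\cG$. An NPMLE $\hat g$ maximizes $\ell_n(f_g)=\sum_{i=1}^n\log f_g(X_i)$ over $\cG$. We call $g_0$ \emph{finitely discrete} if its support is finite.

For Gaussian mixtures, \citet{zhang2009} and \citet{saha2020} obtained Hellinger rates that are parametric up to logarithmic factors. The logarithmic factors in the worst-case risk have since been sharpened through local bracketing entropy by \citet{chen2026}, \citet{hundrieser2026} and \citet{wang2026}. In another direction, \citet{han2026} bound the number of atoms of the NPMLE and study its structural adaptation to finite mixtures.

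A separate line of work treats a fixed $g_0$ through the likelihood ratio statistic. \citet{hartigan1985} found that this statistic can diverge when $\Theta$ is unbounded. \citet{gassiat2002} and \citet{liu2003} reduced its analysis to a Donsker property of the normalized scores, and \citet{azais2009} verified that property when $\Theta$ is bounded and $g_0$ is a point mass. For location mixtures, \citet{gassiat2014} constructed an envelope for the Hellinger-normalized scores at a finite mixture. Their envelope does not depend on the number of fitted components, but their entropy bound does.

\citet{zv2025,zv2026} settled the Gaussian/Poisson case with bounded $\Theta$: parametric behavior occurs if and only if $g_0$ is finitely discrete. Theirs is the only earlier proof of this dichotomy that we know. For the positive half, they expand the scores in Hermite and Charlier polynomials, bound high moments by low moments through an induction, and pass to higher dimensions with Banach's theorem on symmetric tensors. They then apply a Donsker theorem for orthogonal series, together with permanence and Glivenko--Cantelli theorems. For the negative half, they develop a general asymptotic theory of star-shaped models and apply it to finite-dimensional submodels.

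We replace the first chain of arguments by a single integral representation, Lemma~\ref{lem:key}, and the second by a direct calculation at one explicit mixing distribution. The resulting proof of Theorem~\ref{thm:main} is the same in all dimensions and for both kernels. Its tools are Cauchy's formula, the Cauchy--Schwarz and Markov inequalities, the law of large numbers, and the central limit theorem in $\bR^K$. Complete proofs are in Section~\ref{sec:supp}.

\section{The rate dichotomy in Gaussian/Poisson mixture models}

We work under the assumption of \citet{zv2026}, with $\bN=\{0,1,2,\dots\}$.

\begin{itemize}
\item[(GP)] For some $b\in\{0,\dots,d\}$, the set $\Theta\subseteq\bR^b\times(0,\infty)^{d-b}$ is bounded and
\[
p_\theta(x)=\prod_{l\le b}\frac{e^{-(x_l-\theta_l)^2/2}}{\sqrt{2\pi}}\ \prod_{l>b}\frac{\theta_l^{x_l}e^{-\theta_l}}{x_l!},
\qquad x\in\bR^b\times\bN^{d-b}.
\]
Here $\mu$ is Lebesgue measure in the first $b$ coordinates and counting measure in the others.
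\end{itemize}

Write $P$ for the law of $X_1$, $P_n$ for the empirical measure, and $\bG_n=\sqrt n(P_n-P)$. For $g\in\cG$ put
\[
\Lambda_n(g)=\ell_n(f_g)-\ell_n(f_0),\qquad
\chi_g=\Big\|\frac{f_g}{f_0}-1\Big\|_{L_2(P)},\qquad
s_g=\frac{f_g/f_0-1}{\chi_g}.
\]
Thus $\chi_g^2=\chi^2(f_g,f_0)$ is the chi-square divergence. The \emph{score} $s_g$ is defined when $0<\chi_g<\infty$, and it satisfies $Ps_g=0$ and $Ps_g^2=1$. The estimators of interest form the set
\[
\cG_n(c)=\{g\in\cG:\Lambda_n(g)\ge c\}\cup\{\hat g\},
\]
where $\hat g$ is omitted if no maximizer exists. For $c\le0$, every member satisfies $\Lambda_n(g)\ge c$.

\begin{theorem}[\citealp{zv2026}, Theorem 2.1]\label{thm:main}
Assume {\rm(GP)}.
\begin{enumerate}
\item If $g_0$ is finitely discrete, then $\sup_{g\in\cG_n(c)}n\chi_g^2=O_\bP(1)$ for every $c<0$.
\item Otherwise, $\sup_{g\in\cG_n(c)}n\chi_g^2\to\infty$ in probability for every $c>0$.
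\end{enumerate}
\end{theorem}

\begin{remark}[A finite-sample bound]
We prove more than the first part. There is a constant $C$, depending only on the model and on $g_0$, such that
\begin{equation}\label{eq:finite}
\bP\Big(\sup_{g\in\cG_n(c)}n\chi_g^2>R^2\Big)\le C\Big(\frac1R+\frac R{\sqrt n}\Big)
\end{equation}
for all $n\ge1$, $c\le0$ and $R\ge\max\{1,2\sqrt{|c|}\}$. Letting $n\to\infty$ and then $R\to\infty$ gives the first part.
\end{remark}

\subsection{A key lemma on the scores}

The difficulty in the first part is that $s_g$ has the denominator $\chi_g$, which can be arbitrarily small. The next lemma removes it.

\begin{lemma}\label{lem:key}
Assume {\rm(GP)} and let $g_0$ be finitely discrete. Then $\chi_g<\infty$ for all $g\in\cG$. Moreover, there are a torus $\bT\subset\bC^d$ with uniform probability measure $\sigma$, a continuous complex-valued function $(z,x)\mapsto\psi_z(x)$, and a function $H$ with all moments finite under $P$, such that $|\psi_z|\le H$ for all $z\in\bT$ and the following holds. Whenever $\chi_g>0$,
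\begin{equation}\label{eq:rep}
s_g(x)=\int_\bT a_g(z)\,\psi_z(x)\,\dif\sigma(z)
\qquad\text{for a continuous $a_g$ with }|a_g|\le1.
\end{equation}
\end{lemma}

The idea is easiest to see for $d=1$. By Cauchy's formula, \eqref{eq:rep} amounts to bounding the Stieltjes transform of $g-g_0$ by a multiple of $\chi_g$, on a circle around $\Theta$. Let $q\ge0$ be a polynomial with double zeros at the atoms of $g_0$, and write
\begin{equation}\label{eq:division}
\frac1{z-\theta}=\frac{q(z)-q(\theta)}{q(z)(z-\theta)}+\frac{q(\theta)}{q(z)(z-\theta)}.
\end{equation}
The first term is a polynomial in $\theta$. The second is bounded by a multiple of $q(\theta)$, and $\int q\,\dif(g+g_0)=\int q\,\dif(g-g_0)$. So only finitely many moments of $g-g_0$ matter, and each of them is $O(\chi_g)$ because it has an unbiased estimator.

\subsection{From the key lemma to the parametric rate}

The weights $a_g$ are bounded and the functions $\psi_z$ do not depend on $g$. Hence
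\[
\sup_g|\bG_ns_g|\le\int_\bT|\bG_n\psi_z|\,\dif\sigma(z),
\]
and the right side has bounded expectation by a variance calculation. The same argument applies to $s_g^2$. These two bounds control the linear and quadratic terms of the log-likelihood. By concavity, it is enough to use them on the sphere $\sqrt n\chi_g=R$.

\begin{remark}[Sources of the ideas]
Several ingredients are borrowed. A squared polynomial vanishing on the atoms is a classical device in the method of moments \citep{lindsay1989,wu2020}, and it drives the moment comparison in Lemma 2.2 of \citet{zv2026}. That paper also bounds moment differences by $\chi_g$ through unbiased estimators, and bounds $f_0$ below by one of its components. The polynomial perturbations of $g_0$ in our proof of the second part come from \citet{zv2025,zv2026}. Identity~\eqref{eq:division} is the one behind Hermite's contour formula for the interpolation remainder \citep{davis1963}. Localization by concavity is standard; see \citet{hjort1993}. Our contribution is the representation~\eqref{eq:rep} and the direct arguments that make the remaining machinery unnecessary.
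\end{remark}

\section{The dichotomy for the likelihood ratio test}

The same lemma gives the companion result for $L_n=2\sup_{g\in\cG}\Lambda_n(g)$. Let $\cS=\{s_g:\chi_g>0\}$. This is the score set that \citet{zv2026} write as a set of series. A supremum over the empty set is taken to be zero.

\begin{theorem}[\citealp{zv2026}, Theorem 3.1]\label{thm:lrt}
Assume {\rm(GP)}.
\begin{enumerate}
\item If $g_0$ is finitely discrete, then $L_n\Dkonv\sup_{s\in\cS}[(\bG(s))_+]^2$. Here $\bG$ is a separable centered Gaussian process on $\cS$ with covariance $P(ss')$, and the limit is almost surely finite.
\item Otherwise, $L_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}[One further tool]
To identify the limit we use the central limit theorem in a separable Hilbert space. It states that if $Y_1,Y_2,\dots$ are i.i.d.\ with $\bE\|Y_1\|^2<\infty$, then $n^{-1/2}\sum_{i\le n}(Y_i-\bE Y_i)$ converges in distribution to a centered Gaussian element with the covariance of $Y_1$ \citep[Chapter 10]{ledoux1991}. The proof of Theorem~\ref{thm:main} does not use it.
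\end{remark}

\section{Summary and discussion}

The two halves of the dichotomy come from an elementary alternative. If $g_0$ has finite support, a nonnegative polynomial vanishes exactly on a finite set containing that support, and finitely many moments control all of $f_g-f_0$. If the support is infinite, polynomials of every degree give new directions in which $g_0$ can be perturbed with either sign. Each such direction adds one degree of freedom to the likelihood ratio.

We have not revisited the corollaries of \citet{zv2026} on posterior means and demixing. We have also not tried to optimize \eqref{eq:finite}. Its constant depends on the locations and masses of the atoms of $g_0$, so it is not a uniform bound over finite mixtures.

\section{Supplement}\label{sec:supp}

Throughout, $C$ denotes a finite constant that depends only on the model and on $g_0$, and may change from line to line. Events involving a supremum over $\cG_n(c)$ are always compared with measurable events, so the bounds hold in outer probability.

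\subsection{Two elementary facts}

Since $\Theta$ is bounded, $\sup_{\theta\in\Theta}\int e^{t\|x\|}p_\theta\,\dif\mu<\infty$ for every $t$. The $k$th moment of $N(\theta,1)$, and that of $\mathrm{Poisson}(\theta)$, is a monic polynomial of degree $k$ in $\theta$. By induction on the degree, every real polynomial $v$ on $\bR^d$ therefore has a polynomial unbiased estimator $T_v$, that is, $\int T_v\,p_\theta\,\dif\mu=v(\theta)$. Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:moment}
\Big|\int v\,\dif(g-g_0)\Big|=\Big|P\Big[T_v\Big(\frac{f_g}{f_0}-1\Big)\Big]\Big|\le\|T_v\|_{L_2(P)}\,\chi_g .
\end{equation}

We also use two forms of Taylor's formula:
\begin{align}
\log(1+u)&\le u-\tfrac12u^2+\tfrac13u^3 &&\text{for }u>-1,\label{eq:log1}\\
\big|\log(1+u)-u+\tfrac12u^2\big|&\le|u|^3 &&\text{for }|u|\le\tfrac12.\label{eq:log2}
\end{align}
The first holds because the fourth derivative of $\log(1+u)$ is negative. The second follows from the power series.

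\subsection{Proof of Lemma~\ref{lem:key}}

Choose $M>0$ with $\Theta\subseteq[-M,M]^d$, and let $\bT=\{z\in\bC^d:|z_1|=\dots=|z_d|=2M\}$. The formula in (GP) defines $p_z(x)$ for all $z\in\bC^d$, as a product of entire functions of the coordinates. For $\theta\in\Theta$, Cauchy's formula in each coordinate gives
\[
p_\theta(x)=\int_\bT k_z(\theta)\,p_z(x)\,\dif\sigma(z),
\qquad k_z(\theta)=\prod_{l=1}^d\frac{z_l}{z_l-\theta_l},
\]
where $|k_z(\theta)|\le2^d$. Integrating against $g-g_0$ and dividing by $f_0$, we obtain
\begin{equation}\label{eq:cauchy}
\frac{f_g(x)}{f_0(x)}-1=\int_\bT A_g(z)\,\frac{p_z(x)}{f_0(x)}\,\dif\sigma(z),
\qquad A_g(z)=\int k_z\,\dif(g-g_0).
\end{equation}

Let $\theta^*$ be an atom of $g_0$, so that $f_0\ge g_0(\{\theta^*\})\,p_{\theta^*}$. The $l$th factor of $p_z(x)/p_{\theta^*}(x)$ is
\[
\exp\big\{(z_l-\theta_l^*)x_l-\tfrac12(z_l^2-\theta_l^{*2})\big\}
\qquad\text{or}\qquad
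(z_l/\theta_l^*)^{x_l}e^{\theta_l^*-z_l}.
\]
Hence $|p_z(x)|/f_0(x)\le Ce^{C\|x\|}$ for $z\in\bT$. This bound has all moments finite under $P$. Since $|A_g|\le2^{d+1}$, \eqref{eq:cauchy} shows that $\chi_g<\infty$.

It remains to prove that $|A_g|\le C\chi_g$ on $\bT$. Let $E\subset[-M,M]$ be the finite set of all coordinates of all atoms of $g_0$, and put
\[
q(t)=\prod_{y\in E}(t-y)^2,\qquad
Q(\theta)=\sum_{l=1}^dq(\theta_l),\qquad
\pi_z(\theta)=k_z(\theta)\prod_{l=1}^d\Big(1-\frac{q(\theta_l)}{q(z_l)}\Big).
\]
Note that $q$ has no zero on the circle of radius $2M$. Since $z_l-\theta_l$ divides $q(z_l)-q(\theta_l)$, the function $\pi_z$ is a polynomial in $\theta$. Its degree and its coefficients are bounded uniformly in $z\in\bT$. When the product defining $\pi_z$ is expanded, every term other than $k_z$ is some $q(\theta_l)\ge0$ times a function bounded on $\bT\times\Theta$. Thus $|k_z-\pi_z|\le CQ$ on $\Theta$. As $\int Q\,\dif g_0=0$, we get
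\begin{align*}
|A_g(z)|&\le\Big|\int\pi_z\,\dif(g-g_0)\Big|+C\int Q\,\dif(g+g_0)\\
&=\Big|\int\pi_z\,\dif(g-g_0)\Big|+C\int Q\,\dif(g-g_0)\ \le\ C_1\chi_g
\end{align*}
for a constant $C_1>0$. The last step applies \eqref{eq:moment} to $Q$ and to each monomial of $\pi_z$. The lemma follows from \eqref{eq:cauchy} with $a_g=A_g/(C_1\chi_g)$, $\psi_z=C_1p_z/f_0$ and $H(x)=Ce^{C\|x\|}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the first part]
By \eqref{eq:rep} and Fubini's theorem, every score satisfies $|s_g|\le H$ and
\[
|\bG_ns_g|\le V_n:=\int|\bG_n\psi_z|\,\dif\sigma(z),
\qquad
|\bG_n(s_g^2)|\le W_n:=\iint|\bG_n(\psi_z\psi_{z'})|\,\dif\sigma(z)\,\dif\sigma(z').
\]
Since $\bE|\bG_nh|\le\|h\|_{L_2(P)}$ for every $h\in L_2(P)$, both $\bE V_n$ and $\bE W_n$ are at most $C$.

Write $r=\sqrt n\chi_g$ and $u_i=rs_g(X_i)/\sqrt n$, so that $\Lambda_n(g)=\sum_i\log(1+u_i)$. From $Ps_g=0$ and $Ps_g^2=1$ we get
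\begin{equation}\label{eq:sums}
\sum_iu_i=r\,\bG_ns_g,\qquad
\Big|\sum_iu_i^2-r^2\Big|\le\frac{r^2W_n}{\sqrt n},\qquad
\sum_i|u_i|^3\le\frac{r^3P_nH^3}{\sqrt n}.
\end{equation}

Let $c\le0$ and $R\ge\max\{1,2\sqrt{|c|}\}$. Suppose that some $g\in\cG_n(c)$ has $\sqrt n\chi_g>R$. Put $t=R/(\sqrt n\chi_g)\in(0,1)$ and $g'=(1-t)g_0+tg$. Then $\sqrt n\chi_{g'}=R$, and concavity gives $\Lambda_n(g')\ge t\Lambda_n(g)\ge c\ge-R^2/4$. Applying \eqref{eq:log1} and \eqref{eq:sums} to $g'$ yields
\[
-\frac{R^2}4\le RV_n-\frac{R^2}2+\frac{R^2W_n+R^3P_nH^3}{\sqrt n},
\]
that is,
\[
\frac14\le\frac{V_n}R+\frac{W_n+R\,P_nH^3}{\sqrt n}.
\]
The right side does not involve $g$, and its expectation is at most $C(1/R+R/\sqrt n)$. Markov's inequality gives \eqref{eq:finite}, and hence the first part.
\end{proof}

\begin{proof}[Proof of the second part]
Since $g_0$ has infinite support, so does the law of some coordinate $\theta_l$. Fix $K\ge1$. The polynomials $v$ in $\theta_l$ of degree at most $K$ with $\int v\,\dif g_0=0$ form a space of dimension $K$. For such $v$, define
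\[
h_v(x)=\frac1{f_0(x)}\int v(\theta)\,p_\theta(x)\,\dif g_0(\theta).
\]
Then $|h_v|\le\sup_\Theta|v|<\infty$ and $Ph_v=0$. Also $P(T_vh_v)=\int v^2\,\dif g_0>0$ for $v\ne0$, so the linear map $v\mapsto h_v$ into $L_2(P)$ is injective. We may therefore choose $\mathbf v=(v_1,\dots,v_K)^\top$ such that $\mathbf h=(h_{v_1},\dots,h_{v_K})^\top$ has orthonormal entries in $L_2(P)$. By the central limit theorem, $Z_n:=\bG_n\mathbf h\Dkonv N(0,I_K)$. Set
\[
\dif g_n=\big(1+n^{-1/2}Z_n^\top\mathbf v\big)\,\dif g_0 .
\]
With probability tending to one, $\sup_\Theta|n^{-1/2}Z_n^\top\mathbf v|\le1/2$. On this event $g_n\in\cG$, and $f_{g_n}/f_0-1=n^{-1/2}Z_n^\top\mathbf h$ is bounded by $1/2$ in absolute value. Hence $n\chi_{g_n}^2=\|Z_n\|^2$. By \eqref{eq:log2} and the law of large numbers,
\[
\Lambda_n(g_n)=\|Z_n\|^2-\tfrac12Z_n^\top P_n(\mathbf h\mathbf h^\top)Z_n+O_\bP(n^{-1/2})
=\tfrac12\|Z_n\|^2+o_\bP(1).
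\]
It follows that, for all $c,B>0$,
\begin{equation}\label{eq:diverge}
\liminf_{n\to\infty}\bP\big(g_n\in\cG,\ \Lambda_n(g_n)\ge c,\ n\chi_{g_n}^2>B\big)
\ge\bP\big(\chi^2(K)>\max\{2c,B\}\big).
\end{equation}
The event on the left implies $\sup_{g\in\cG_n(c)}n\chi_g^2>B$. The right side tends to one as $K\to\infty$, which proves the second part.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lrt}}

The event in \eqref{eq:diverge} implies $L_n\ge2c$, and $c$ is arbitrary. This proves the second part.

Now let $g_0$ be finitely discrete. For fixed $R$, the last bound in \eqref{eq:sums} shows that $\sum_i|u_i|^3=o_\bP(1)$ uniformly over $0<r\le R$. In particular, $\max_i|u_i|\le1/2$ for all such $g$ with probability tending to one. So \eqref{eq:log2} and \eqref{eq:sums} give
\begin{equation}\label{eq:lan}
2\Lambda_n(g)=2r\,\bG_ns_g-r^2+o_\bP(1)
\qquad\text{uniformly over }0<r=\sqrt n\chi_g\le R.
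\end{equation}
For $\eps\ge0$, let $U_n(\eps)=\sup\{(\bG_ns_g)_+:\chi_g>\eps\}$. We claim that, for each $\eps>0$,
\begin{equation}\label{eq:sandwich}
U_n(\eps)^2-o_\bP(1)\le L_n\le U_n(0)^2+o_\bP(1).
\end{equation}
For the upper bound, \eqref{eq:finite} with $c=0$ allows us to restrict $L_n$ to $r\le R$, outside an event of probability at most $C/R+o(1)$. We then maximize \eqref{eq:lan} over $r$ and let $R\to\infty$.

For the lower bound, take any $g$ with $\chi_g>\eps$ and $\bG_ns_g>0$. If there is none, then $U_n(\eps)=0\le L_n$. We have $\bG_ns_g\le V_n=O_\bP(1)$. On the event $V_n\le\eps\sqrt n$, the segment from $g_0$ to $g$ contains a point $g'$ with $\sqrt n\chi_{g'}=\bG_ns_g$ and $s_{g'}=s_g$. By \eqref{eq:lan}, $2\Lambda_n(g')=(\bG_ns_g)^2+o_\bP(1)$ uniformly in $g$. This proves \eqref{eq:sandwich}.

Regard the complex space $L_2(\sigma)$ as a real Hilbert space. Since $|\psi_z|\le H$, the central limit theorem in this space shows that $\xi_n=(\bG_n\psi_z)_{z\in\bT}$ converges in distribution to a centered Gaussian element $\xi$. By \eqref{eq:rep}, $\bG_ns_g=\operatorname{Re}\int a_g\xi_n\,\dif\sigma$. Define
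\[
\bG(s_g)=\operatorname{Re}\int a_g\,\xi\,\dif\sigma .
\]
This is well defined: $s_g$ determines the moments of $(g-g_0)/\chi_g$ through the estimators $T_v$, and these determine $a_g$ through the power series of $k_z$. The process $\bG$ is centered Gaussian with covariance $P(ss')$, and $|\bG|\le\|\xi\|_{L_2(\sigma)}$. It is separable because its paths are continuous in $a_g\in L_2(\sigma)$.

Let $U(\eps)=\sup\{(\bG(s_g))_+:\chi_g>\eps\}$. Since $|a_g|\le1$, the variables $U_n(\eps)$ and $U(\eps)$ are the same $1$-Lipschitz function of $\xi_n$ and $\xi$, respectively. Hence $U_n(\eps)\Dkonv U(\eps)$ for every $\eps\ge0$. Finally, $U(\eps)\uparrow U(0)$ as $\eps\downarrow0$, so \eqref{eq:sandwich} yields $L_n\Dkonv U(0)^2$. \qed

\end{document}
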